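\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TL}{\dot{\mathbf{F}}^{\alpha}_{\infty,q}}
\newcommand{\SP}{\mathcal{S}'/\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\one}{\mathds{1}}
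\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Triebel-Lizorkin spaces and general means]{Anisotropic Triebel-Lizorkin spaces and maximal characterizations through general means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which averages over cubes can be used in the Peetre-type maximal characterization of the anisotropic Triebel-Lizorkin spaces $\TL$, $0<q<\infty$. The power mean of order $p$ and the decay exponent $\beta$ give an equivalent quasi-norm exactly when $-q<p<\infty$ and $\beta>1/q$. More generally, the best constants are found, up to fixed factors, for every rearrangement invariant mean. For means that vary from cube to cube and are stable under adding constants, each of the two inequalities is characterized separately.
\end{abstract}

\maketitle

\section{Introduction}

Koppensteiner, van Velthoven and Voigtlaender \cite{KVV} characterized the anisotropic Triebel-Lizorkin spaces $\TL$ by the $L^q$-averages, over cubes, of a truncated Peetre-type maximal function. The aim here is to find all averages and all decay exponents for which such a characterization holds.

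Fix a matrix $A\in\mathrm{GL}(d,\R)$ that is expansive, so that all its eigenvalues have modulus greater than one, and put $b:=|\det A|$. Let $\varphi\in\mathcal S(\R^d)$ be such that $\supp\widehat\varphi$ is a compact subset of $\R^d\setminus\{0\}$ and $\widehat\varphi$ vanishes identically on no orbit $\{(A^*)^j\xi:j\in\Z\}$, $\xi\ne0$. Write $\varphi_j:=b^j\varphi(A^j\cdot)$, and call the members of
\[
\CQ_\ell:=\{A^\ell([0,1]^d+z):z\in\Z^d\},\qquad \ell\in\Z,
\]
the \emph{cubes of level $\ell$}. For $\alpha\in\R$ and $q\in(0,\infty)$, the space $\TL$ of \cite{Bow07,FJ} consists of the tempered distributions modulo polynomials, $f\in\SP$, with
\[
\|f\|_{\TL}:=\sup_{\ell\in\Z,\,Q\in\CQ_\ell}\bigg(\fint_Q\sum_{j\ge-\ell}\big(b^{\alpha j}|f*\varphi_j(x)|\big)^q\,dx\bigg)^{1/q}<\infty .
\]

Discrete and continuous scales will be treated together. Thus $\tau$ denotes either counting measure on $\Z$ or Lebesgue measure on $\R$. In the second case, and only then, it is assumed that $A=\exp(B)$ for a real matrix $B$, and $\varphi_s$ is defined by means of $A^s:=\exp(sB)$. With $\rho$ the step homogeneous quasi-norm of $A$ and $\beta>0$, set
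\[
\varphi^{**}_{s,\beta}f(x):=\sup_{y\in\R^d}\frac{|f*\varphi_s(x+y)|}{(1+\rho(A^sy))^\beta},\qquad
G_\ell f(x):=\bigg(\int_{[-\ell,\infty)}\big(b^{\alpha s}\varphi^{**}_{s,\beta}f(x)\big)^q\,d\tau(s)\bigg)^{1/q}.
\]
For finite $q$, the main theorem of \cite{KVV} (Theorem 1.1 and Remark 3.4 there) states that if $\beta>1/q$, then
\begin{equation}\label{eq:KVV}
\|f\|_{\TL}\asymp\sup_{\ell\in\Z,\,Q\in\CQ_\ell}\bigg(\fint_Q(G_\ell f)^q\,dx\bigg)^{1/q},\qquad f\in\SP .
\end{equation}
The isotropic case goes back to Bui and Taibleson \cite{BT}; see \cite{BC,Haa} for more general kernels in that setting. For $q=\infty$, the choice of the average and of $\beta$ is immaterial (Remark \ref{rem:qinfty}), so $q$ will be finite throughout.

\subsection{Rearrangement invariant means}
The first result gives the full range of exponents in \eqref{eq:KVV}. For $p=0$, the power mean is understood as the geometric mean $\exp\fint_Q\log g$ (with $\infty-\infty=-\infty$), and for $p=\pm\infty$ as the essential supremum or infimum.

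\begin{theorem}\label{thm:power}
Let $p\in[-\infty,\infty]$ and $\beta>0$. The equivalence
\[
\|f\|_{\TL}\asymp\sup_{\ell\in\Z,\,Q\in\CQ_\ell}\bigg(\fint_Q(G_\ell f)^p\,dx\bigg)^{1/p},\qquad f\in\SP,
\]
holds if and only if $-q<p<\infty$ and $\beta>1/q$.
\end{theorem}

Independence of a \emph{positive} exponent is a John-Nirenberg phenomenon. For the associated sequence spaces, it was proved by Frazier and Jawerth \cite[Section 5]{FJ}, together with a characterization by a quantile; see \cite{Bow08} for expansive dilations and \cite{HT} for $A_\infty$ weights. Means of order $p\le0$ dominate no quantile, so they are not covered by these results. The range $-q<p\le0$ and the threshold $-q$ seem to be new even for $A=2I$ and $\dot{\mathbf F}^0_{\infty,2}=\mathrm{BMO}$, where the range includes the geometric and the harmonic mean.

Theorem \ref{thm:power} is a special case of a result that needs no convexity or continuity of the average. A \emph{mean} on a Borel set $X\subset\R^d$ is a map $N$ from the Borel functions $g:X\to[0,\infty]$ into $[0,\infty]$ such that
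\[
N(1)=1,\qquad N(\lambda g)=\lambda N(g)\ \text{ for }0<\lambda<\infty,\qquad N(g)\le N(h)\ \text{ if }g\le h\text{ everywhere}.
\]
Given a mean $N$ on $[0,1]^d$, let
\begin{equation}\label{eq:Nnorm}
\|f\|_N:=\sup_{\ell\in\Z,\,z\in\Z^d}N\big(G_\ell f(A^\ell(\cdot+z))\big).
\end{equation}
The mean is \emph{rearrangement invariant} if it takes equal values on equimeasurable functions. In that case, only the two numbers
\[
N_-:=\inf_{\delta>0}N\big((x_1+\delta)^{1/q}\big)\in[0,1],\qquad N_+:=N\big((\log(e/x_1))^{1/q}\big)\in[1,\infty]
\]
matter, where $x_1$ is the first coordinate function.

\begin{theorem}\label{thm:ri}
Let $N$ be a rearrangement invariant mean on $[0,1]^d$. The following hold, with implicit constants independent of $N$.
\begin{enumerate}[(i)]
\item For every $\beta>0$, one has $N_-\|f\|_{\TL}\lesssim\|f\|_N$ for all $f\in\SP$, and
\[
\inf\big\{\|f\|_N:\|f\|_{\TL}=1\big\}\asymp N_- .
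\]
\item If $\beta>1/q$, then
\[
\sup\big\{\|f\|_N:\|f\|_{\TL}=1\big\}\asymp N_+ .
\]
\item If $\beta\le1/q$, there is $f\in\TL$ with $G_\ell f(x)=\infty$ for all $x\in\R^d$ and all $\ell\in\Z$.
\end{enumerate}
In particular, $\|\cdot\|_N\asymp\|\cdot\|_{\TL}$ if and only if $\beta>1/q$, $N_->0$ and $N_+<\infty$.
\end{theorem}

Part (ii) is the John-Nirenberg inequality together with its sharpness. Part (i) rests on an inequality in the opposite direction: on a suitable cube, $(G_\ell f)^q$ dominates in distribution a multiple of a uniformly distributed function (Theorem \ref{thm:tails}).

For $L^q$-averages in the isotropic vector-valued Peetre inequality, the necessity of $\beta>1/q$ was shown by Park \cite{Park}, who built on Christ and Seeger \cite{CS}. Part (iii) gives divergence at every point. It therefore excludes $\beta\le1/q$ for all means, the infimum included.

\subsection{Arbitrary means}
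Let now $\BN=(N_Q)_Q$ assign to each cube $Q$ a mean on $Q$, and put
\[
\|f\|_{\BN}:=\sup_{\ell\in\Z,\,Q\in\CQ_\ell}N_Q(G_\ell f).
\]
No relation between different cubes is required, and the means may charge Lebesgue null sets. The family is \emph{stable} if there is $\kappa<\infty$ such that $N_Q(g+1)\le\kappa\,(N_Q(g)+1)$ for all $Q$ and $g$. Examples are lattice quasi-norms with a common triangle constant, quantiles, and Choquet integrals with respect to normalized capacities.

Let $\Omega=\{\rho<1\}$. For $m\in\N$ and an open set $E\subset\R^d$, define the \emph{halo}
\[
H_m(E):=E\cup\bigcup\big\{Q+A^{\ell+m}\Omega:\ \ell\in\Z,\ Q\in\CQ_\ell,\ N_Q(\one_E)>1/m\big\},
\]
and let $H_m^i$ be the $i$-th iterate of $H_m$.

\begin{theorem}\label{thm:general}
Let $\BN=(N_Q)_Q$ be a family of means.
\begin{enumerate}[(i)]
\item The estimate $\|f\|_{\BN}\lesssim\|f\|_{\TL}$ holds on $\SP$ if and only if $\beta>1/q$ and $N_Q(g)\lesssim\|g\|_{\exp L^q(Q)}$, uniformly in $Q$ and $g$.
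\item Let $\BN$ be stable and $\beta>1/q$. The estimate $\|f\|_{\TL}\lesssim\|f\|_{\BN}$ holds on $\SP$ if and only if there is $m\in\N$ such that
\begin{equation}\label{eq:halo}
|H_m^m(E)|\ge2|E|\quad\text{for all open sets $E$ of finite measure.}
\end{equation}
\end{enumerate}
Condition \eqref{eq:halo} remains sufficient for every $\beta>0$ and without stability.
\end{theorem}

The closest earlier work is that of Lerner, Lorist and Ombrosi \cite{LLO}, who measure the oscillation of a function in a family of quasi-Banach function spaces. Part (i) is modeled on their Theorem 1.1. For the reverse inequality with $\inf_c\|f-c\|$, they give sufficient conditions and leave a characterization open; see also \cite{Has}. Part (ii) answers the corresponding question for Peetre-type maximal functions. No claim is made here about oscillations.

Condition \eqref{eq:halo} involves none of $\alpha$, $q$, $\beta$, $\varphi$ and $\tau$. Without stability, no such criterion exists: the lower estimate may then depend on $q$, by Theorem \ref{thm:ri}, and on $\beta$, by Proposition \ref{prop:unstable}.

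For a single measure, the two conditions take the following form.

\begin{corollary}\label{cor:measure}
Let $\beta>1/q$ and $0<p<\infty$. Let $\mu$ be a Borel probability measure on $[0,1]^d$, and take $N(g)=\|g\|_{L^p(\mu)}$ in \eqref{eq:Nnorm}. Then:
\begin{enumerate}[(i)]
\item $\|\cdot\|_N\lesssim\|\cdot\|_{\TL}$ if and only if $d\mu=h\,dx$ with $\int h\,(\log(e+h))^{p/q}\,dx<\infty$;
\item $\|\cdot\|_{\TL}\lesssim\|\cdot\|_N$ if and only if $\mu$ is not singular with respect to Lebesgue measure.
\end{enumerate}
\end{corollary}

\subsection*{Notation}
The Lebesgue measure of $E$ is $|E|$, and $\fint_E=|E|^{-1}\int_E$. We set
\[
\|g\|_{\exp L^q(Q)}:=\inf\Big\{\lambda>0:\fint_Qe^{(g/\lambda)^q}\,dx\le2\Big\}
\]
and $0\cdot\infty=0$. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $A,\varphi,\alpha,q,\beta,\tau$. In a statement that an estimate holds for a given mean or family of means, they may also depend on that mean or family. Scale parameters always lie in $\supp\tau$.

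\section{Triebel-Lizorkin spaces and Carleson sequences}

This section fixes the geometric tools and shows how to realize a given Carleson sequence by an element of $\TL$.

\subsection{Expansive matrices}
By \cite[Section 2]{Bow03}, there is an open ellipsoid $\Omega=-\Omega$ with $|\Omega|=1$ and $\Omega\subset A\Omega$. The step homogeneous quasi-norm $\rho$ equals $b^j$ on $A^{j+1}\Omega\setminus A^j\Omega$, and $\rho(0)=0$. It is even and satisfies
\[
\rho(Ax)=b\rho(x),\qquad\rho(x+y)\lesssim\rho(x)+\rho(y),\qquad A^\ell\Omega=\{\rho<b^\ell\}\quad(\ell\in\Z).
\]
The function $(1+\rho)^{-\gamma}$ is integrable for $\gamma>1$, and $\sum_{i\ge0}\|A^{-i}\|<\infty$. In the continuous case, compactness of $\{A^t:0\le t\le1\}$ gives $\rho(A^sx)\asymp b^s\rho(x)$.

\subsection{Peetre-type maximal functions}
For $f\in\SP$ and $j\in\Z$, write
\[
F_j:=\int_{[j,j+1)}\big(b^{\alpha s}\varphi^{**}_{s,\beta}f\big)^q\,d\tau(s),\qquad\text{so that}\qquad(G_\ell f)^q=\sum_{j\ge-\ell}F_j .
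\]
These functions are lower semicontinuous with values in $[0,\infty]$. The quasi-triangle inequality yields
\begin{equation}\label{eq:slow}
F_j(x)\lesssim\big(1+b^j\rho(x-y)\big)^{\beta q}F_j(y),\qquad x,y\in\R^d .
\end{equation}
Since $G_\ell f$ increases as $\beta$ decreases, \eqref{eq:KVV} implies that, for every $\beta>0$,
\begin{equation}\label{eq:KVVlower}
\|f\|_{\TL}^q\lesssim\sup_{\ell\in\Z,\,Q\in\CQ_\ell}\fint_Q(G_\ell f)^q\,dx .
\end{equation}

\subsection{Dyadic cells}
Cubes of different levels need not be nested. A substitute is provided by \cite[Theorem 2.2]{HK}, applied to the quasi-metric $\rho(x-y)$ with the parameter $b^{-v}$.

\begin{lemma}[\cite{HK}]
There is $c_A\in\N$ with the following property. For every sufficiently large $v\in\N$, there are partitions $\CD_k$, $k\in\Z$, of $\R^d$ into Borel sets such that $\CD_{k+1}$ refines $\CD_k$ and each $P\in\CD_k$ has a point $x_P$ with
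\[
x_P+A^{-vk-c_A}\Omega\subset P\subset x_P+A^{-vk+c_A}\Omega .
\]
\end{lemma}

The sets $P\in\CD_k$ are called \emph{cells of generation $k$}, and $j_P:=vk$. The letters $P$ and $R$ always denote cells. We fix $v$ so large that:
\begin{enumerate}[(a)]
\item every cell has at most half the measure of its parent;
\item every cell of generation $k$ contains a cube of level $-v(k+1)$;
\item $\supp\widehat\varphi\cap(A^*)^t\supp\widehat\varphi=\varnothing$ for $|t|\ge v-1$.
\end{enumerate}
If $|\ell+vk|\le2v$, then cubes of level $\ell$ and cells of generation $k$ have comparable measure, and each set of one kind meets boundedly many of the other.

For a cell $P$ and an integer $r\ge c_A$, put
\[
\omega_P(x):=\big(1+b^{j_P}\rho(x-x_P)\big)^{-1},\qquad P^{[r]}:=x_P+A^{r-j_P}\Omega\supset P .
\]
Then $\omega_P\asymp1$ on $P$ and $\omega_P\le b^{-r}$ outside $P^{[r]}$. The integrability of $(1+\rho)^{-2}$ gives
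\begin{equation}\label{eq:omega}
\int_{\R^d}\omega_P^2\,dx\lesssim|P|,\qquad\sum_{P\in\CD_k}\omega_P^2\lesssim1 .
\end{equation}

For a nonnegative sequence $a=(a_P)_P$, define
\[
S_Ra:=\sum_{P\subset R}a_P\one_P,\qquad\|a\|_\CC:=\sup_R\fint_RS_Ra\,dx .
\]
If $a$ is supported on cells contained in a set $U$ of finite measure, then summing over the maximal cells in $U$ shows that
\begin{equation}\label{eq:packing}
\sum_Pa_P|P|\le\|a\|_\CC\,|U| .
\end{equation}

\subsection{Synthesis}
All examples below come from the next lemma. Its estimates hold at every point, which is needed because a mean may charge null sets.

\begin{lemma}\label{lem:synthesis}
Let $\beta>0$. Let $a\ge0$ satisfy $\|a\|_\CC<\infty$ and vanish on $\CD_k$ for all sufficiently negative $k$. Put $u_k:=\sup_{P\in\CD_k}a_P\,\omega_P^{\beta q}$. Then there is $f\in\TL$ with $\|f\|_{\TL}^q\asymp\|a\|_\CC$ and
\begin{equation}\label{eq:synthesis}
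\sum_{vk\ge-\ell}u_k(x)\lesssim G_\ell f(x)^q\lesssim\sum_{vk\ge-\ell-v}u_k(x),\qquad x\in\R^d,\ \ell\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{(Construction.)} Pick $\xi_0$ with $\widehat\varphi(\xi_0)\ne0$. Let $\eta=2|\eta_0(\varepsilon\,\cdot)|^2$, where $\widehat{\eta_0}\in C_c^\infty$ and $\eta_0(0)=1$. For small $\varepsilon$, we have $\eta\ge1$ on $A^{c_A}\Omega$, and $\widehat\varphi$ has no zero on $\xi_0+\supp\widehat\eta$. Define $\theta\in\mathcal S$ by $\widehat\theta=\widehat\eta(\cdot-\xi_0)/\widehat\varphi$, so that $\theta*\varphi(x)=e^{2\pi i\xi_0\cdot x}\eta(x)$. For $\psi\in\mathcal S$, set
\[
T_k\psi(x):=\sum_{P\in\CD_k}a_P^{1/q}\,e^{2\pi i\xi_0\cdot A^{vk}x_P}\,\psi\big(A^{vk}(x-x_P)\big).
\]
As $a_P\le\|a\|_\CC$, the functions $T_k\theta$ are uniformly bounded. Their spectra lie in $(A^*)^{vk}\supp\widehat\varphi$. Hence $f:=\sum_kb^{-\alpha vk}T_k\theta$ converges in $\mathcal S'$, and (c) gives
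\begin{equation}\label{eq:fconv}
f*\varphi_s=\sum_{|s-vk|<v-1}b^{-\alpha vk}\,T_k(\theta*\varphi_{s-vk}).
\end{equation}
For $s\in[vk,vk+1)$, only the $k$-th term occurs. In particular, for $x\in P\in\CD_k$,
\begin{equation}\label{eq:positive}
b^{\alpha vk}|f*\varphi_{vk}(x)|=|T_k(\theta*\varphi)(x)|=\sum_{R\in\CD_k}a_R^{1/q}\,\eta\big(A^{vk}(x-x_R)\big)\ge a_P^{1/q}.
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{(Pointwise estimates.)} Write
\[
M_kh(x):=\sup_y\frac{|h(y)|}{(1+b^{vk}\rho(x-y))^{\beta}},\qquad\|\psi\|_*:=\sup_y\,(1+\rho(y))^{\beta+2}|\psi(y)| .
\]
By \eqref{eq:omega}, $|T_k\psi|\lesssim\|\psi\|_*u_k^{1/q}$. Since $\omega_P(y)\lesssim(1+b^{vk}\rho(x-y))\,\omega_P(x)$ for $P\in\CD_k$, this improves to
\begin{equation}\label{eq:Tk}
M_kT_k\psi\lesssim\|\psi\|_*\,u_k^{1/q}.
\end{equation}
Together with \eqref{eq:fconv}, we obtain
\begin{equation}\label{eq:scale}
\big(b^{\alpha s}\varphi^{**}_{s,\beta}f\big)^q\lesssim\sum_{|s-vk|\le v}u_k,
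\end{equation}
and the upper bound in \eqref{eq:synthesis} follows by integration.

Evaluating \eqref{eq:positive} at the points $x_P$ gives $M_kT_k(\theta*\varphi)\ge u_k^{1/q}$. In the continuous case, $\|\theta*\varphi_t-\theta*\varphi\|_*\to0$ as $t\to0$. By \eqref{eq:Tk}, there is thus $t_0\in(0,1)$, independent of $a$ and $k$, with $M_kT_k(\theta*\varphi_t)\ge\frac12u_k^{1/q}$ for $0\le t\le t_0$. In both cases $F_{vk}\gtrsim u_k$, which proves the lower bound.

\medskip\noindent
\textbf{Step 3.} \emph{(The quasi-norm.)} By \eqref{eq:positive}, $S_Ra\le\sum_{j\ge j_R}(b^{\alpha j}|f*\varphi_j|)^q$. Covering $R$ by cubes of level $-j_R$ gives $\|a\|_\CC\lesssim\|f\|_{\TL}^q$.

Conversely, let $w\in Q\in\CQ_\ell$, and let $k_0$ be the least integer with $vk_0\ge-\ell-v$. If $P\subset R\in\CD_{k_0}$, then $\omega_P\lesssim\omega_R(w)$ on $Q$. The distribution $f$ does not depend on $\beta$, so \eqref{eq:scale} may be used with $\beta=4/q$. By \eqref{eq:omega},
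\[
\int_Q\sum_{j\ge-\ell}\big(b^{\alpha j}|f*\varphi_j|\big)^q\,dx
\lesssim\sum_{R\in\CD_{k_0}}\sum_{P\subset R}a_P\int_Q\omega_P^4\,dx
\lesssim\sum_{R\in\CD_{k_0}}\omega_R(w)^2\sum_{P\subset R}a_P|P|
\lesssim\|a\|_\CC\,|Q| .\qedhere
\]
\end{proof}

\section{Distribution inequalities}

\subsection{Carleson sequences}
Part (i) of the next lemma is the classical John-Nirenberg inequality for sequences. Part (ii) uses a cell on which the Carleson norm is attained exactly. The last computation in its proof is the one behind the bound $\mathbb P(X\le t\,\mathbb EX)\le t$ for lifetimes $X$ that are ``new better than used in expectation'' in reliability theory \cite{MP}.

\begin{lemma}\label{lem:tree}
Let $a\ge0$ and $K:=\|a\|_\CC\in(0,\infty)$.
\begin{enumerate}[(i)]
\item For every cell $R$, one has $\fint_R\exp\big(S_Ra/(2K)\big)\,dx\le2$.
\item If $a$ is finitely supported, there is a cell $R$ with $a_R>0$ and
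\[
|\{x\in R:S_Ra(x)\le tK\}|\le t|R|\qquad\text{for all }t>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Summing from the smallest cell upwards, we get
\[
\int_R(S_Ra)^n\,dx\le n!\sum_{R\supset P_1\supset\dots\supset P_n}a_{P_1}\cdots a_{P_n}|P_n|\le n!\,K^n|R| .
\]
Now sum the exponential series.

(ii) A cell $R$ with $\fint_RS_Ra>K/2$ contains a cell of the support of $a$ and has measure at most $2K^{-1}\sum_Pa_P|P|$. There are finitely many such cells, so the supremum defining $K$ is attained. Let $R$ be a maximizer that is minimal for inclusion. Then $a_R>0$, because otherwise the children of $R$ would be maximizers as well.

Given $t>0$, let $\mathcal F$ be the family of maximal cells $P\subset R$ with $\sum_{P\subset P'\subset R}a_{P'}>tK$. These cells partition $\{S_Ra>tK\}$. By maximality, $S_Ra\le tK+\sum_{P\in\mathcal F}S_Pa$. Integration over $R$ gives
\[
K|R|\le tK|R|+K\,|\{S_Ra>tK\}| ,
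\]
which is the claim.
\end{proof}

\subsection{Maximal functions}
The lemma transfers to $G_\ell f$ as follows.

\begin{theorem}\label{thm:tails}
Let $f\in\SP$.
\begin{enumerate}[(i)]
\item If $\beta>1/q$, then $\|G_\ell f\|_{\exp L^q(Q)}\lesssim\|f\|_{\TL}$ for all $\ell\in\Z$ and $Q\in\CQ_\ell$.
\item Let $\beta>0$ and $0<\lambda<\|f\|_{\TL}\le\infty$. There are $\ell\in\Z$ and $Q\in\CQ_\ell$ such that $\inf_QG_\ell f>0$ and
\[
|\{x\in Q:G_\ell f(x)\le c\lambda t^{1/q}\}|\le t|Q|\qquad\text{for all }t>0,
\]
where $c>0$ is independent of $f$ and $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $P\in\CD_k$, let $a_P:=\sum_{v(k+1)\le j<v(k+2)}F_j(x_P)\in[0,\infty]$. By \eqref{eq:slow},
\begin{equation}\label{eq:discretize}
S_Ra\asymp(G_{-v(k+1)}f)^q\quad\text{on }R\in\CD_k .
\end{equation}
Given $Q\in\CQ_\ell$, let $k$ be the largest integer with $v(k+1)\le-\ell$. Then $Q$ is covered by boundedly many $R\in\CD_k$. Each has $|R|\asymp|Q|$, and $(G_\ell f)^q\lesssim S_Ra$ on $R$. Thus \eqref{eq:KVVlower} and Lemma \ref{lem:tree}(i) give
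\[
\|f\|_{\TL}^q\lesssim\|a\|_\CC,\qquad\|G_\ell f\|_{\exp L^q(Q)}^q\lesssim\|a\|_\CC .
\]
If $\beta>1/q$, then covering $R\in\CD_k$ by cubes of level $-v(k+1)$ and using \eqref{eq:discretize} and \eqref{eq:KVV} gives $\|a\|_\CC\lesssim\|f\|_{\TL}^q$. This proves (i).

For (ii), choose a finitely supported sequence $0\le a'\le a$ with finite entries and $\|a'\|_\CC\gtrsim\lambda^q$. Let $R\in\CD_k$ be the cell given by Lemma \ref{lem:tree}(ii) for $a'$. By (b), it contains a cube $Q$ of level $\ell=-v(k+1)$, and $|Q|\asymp|R|$. On $Q$, we have $(G_\ell f)^q\gtrsim S_Ra'\ge a'_R>0$. The assertion follows after changing $t$ by a constant factor.
\end{proof}

\section{Extremal examples and rearrangement invariant means}

The three constructions in this section show that Theorem \ref{thm:tails} cannot be improved.

\subsection{The upper tail}
The following is a counterpart of the majorization in the proof of \cite[Theorem 1.1]{LLO}. A stopping time argument replaces the Coifman-Rochberg theorem used there.

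\begin{proposition}\label{prop:upper}
Let $\beta>0$ and $\ell\in\Z$. Let $g:\R^d\to[0,\infty]$ be a Borel function with $\|g\|_{\exp L^q(Q)}\le1$ for all $Q\in\CQ_\ell$. Then there is $f$ with $\|f\|_{\TL}\lesssim1$ and $G_\ell f\ge g$ everywhere.
\end{proposition}

\begin{proof}
By Chebyshev's inequality and outer regularity, there are open sets $V_n\supset\{g^q>n\}$ with $|V_n\cap Q|\le3e^{-n}|Q|$ for all $Q\in\CQ_\ell$. Put $h:=1+\sum_{n\ge1}e^{n/2}\one_{V_n}$. If $k_0$ is the least integer with $vk_0\ge-\ell$, then $\fint_Rh\le C_0$ for all $R\in\CD_{k_0}$, with a constant $C_0$.

Select all cells in $\CD_{k_0}$. Whenever $R$ has been selected, also select the maximal cells $P\subset R$ with $\fint_Ph>2\fint_Rh$. Their total measure is at most $|R|/2$. By maximality, $\fint_Ph\le C_1\fint_Rh$ with $C_1=2b^{v+2c_A}$. The indicator sequence $a$ of the selected cells therefore has $\|a\|_\CC\le2$.

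Suppose that $x$ lies in exactly $i<\infty$ selected cells, so that $i\ge1$. Then $\fint_Ph\le2C_0C_1^{i-1}$ for all sufficiently small cells $P\ni x$. If $g(x)^q>n\ge1$, then sufficiently small cells containing $x$ lie in $V_n$, whence $e^{n/2}\le2C_0C_1^{i-1}$. Thus $g(x)^q\lesssim i$. This shows that $g^q\lesssim\sum_Pa_P\one_P$ everywhere. A constant multiple of the distribution from Lemma \ref{lem:synthesis} has the required properties.
\end{proof}

\subsection{The lower tail}
The next example imitates an exponentially distributed lifetime on all cubes simultaneously.

\begin{proposition}\label{prop:lower}
Let $\beta>0$. For each $n\in\N$, there is $f\in\TL$ with $\|f\|_{\TL}\gtrsim1$, uniformly in $n$, such that
\[
|\{x\in Q:G_\ell f(x)^q\le t+1/n\}|\ge t|Q|,\qquad\ell\in\Z,\ Q\in\CQ_\ell,\ 0\le t\le1 .
\]
It is obtained by applying Lemma \ref{lem:synthesis} to a finitely supported sequence.
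\end{proposition}

\begin{proof}
Choose $r\ge c_A$ with $b^{-r\beta q}\le1/n$. We construct open sets $\Omega=U_1\supset\dots\supset U_{n+1}$ and integers $k_1<\dots<k_n$ such that, for $1\le i\le n$:
\begin{enumerate}[(1)]
\item the cells $P\in\CD_{k_i}$ with $P^{[r]}\subset U_i$ have total measure at least $|U_i|/2$;
\item $|U_{i+1}|\ge(1-\frac1{2n})|U_i|$;
\item $|U_{i+1}\cap Q|\le(1-\frac1{4n})|U_i\cap Q|$ for all cubes $Q$ of level at least $-vk_i-v$ with $|Q|\le2$.
\end{enumerate}
Given the open set $U_i$, property (1) holds for every large $k_i$. Once $k_i$ is fixed, only finitely many of the cubes in (3) meet $\Omega$. As $\lambda\to\infty$, the indicator of $Y_\lambda:=\{x:\dist(\lambda x_1,\Z)>\frac1{6n}\}$ tends to $1-\frac1{3n}$ in the weak$^*$ topology of $L^\infty$. Hence $U_{i+1}:=U_i\cap Y_\lambda$ satisfies (2) and (3) for large $\lambda$.

Let $a$ be the indicator sequence of all the cells in (1). By (2), $|U_i|\ge1/2$, so \eqref{eq:packing} gives $\|a\|_\CC\ge n/4$. Let $f$ be given by Lemma \ref{lem:synthesis}. Then $\|f\|_{\TL}^q\gtrsim n$ and $u_{k_i}\le\one_{U_i}+1/n$.

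Fix $Q\in\CQ_\ell$, and let $i_0$ be the least index with $vk_{i_0}\ge-\ell-v$. If there is none, then $G_\ell f=0$. Otherwise,
\[
(G_\ell f)^q\le C(1+\sigma),\qquad\sigma:=\sum_{i=i_0}^n\one_{U_i}.
\]
We claim that $|\{x\in Q:\sigma(x)\le h\}|\ge\frac h{8n}|Q|$ for all integers $0\le h\le8n$. For $h>n-i_0$, the set is all of $Q$. For $h\le n-i_0$, we have $\{\sigma>h\}=U_{i_0+h}\subset\Omega$, which settles the case $|Q|>2$. If $|Q|\le2$, then (3) gives
\[
|U_{i_0+h}\cap Q|\le\Big(1-\frac1{4n}\Big)^h|Q|\le\Big(1-\frac h{8n}\Big)|Q| .
\]
This proves the claim. Taking $h=\lceil8nt\rceil$, we have $1+h\le8n(t+1/n)$. It remains to divide $a$ by $8Cn$.
\end{proof}

\subsection{Divergence at every point}

\begin{proposition}\label{prop:divergence}
If $0<\beta\le1/q$, there is $f\in\TL$ with $G_\ell f\equiv\infty$ for all $\ell\in\Z$.
\end{proposition}

\begin{proof}
For a sequence $a\ge0$, write $\Sigma a:=\sum_k\sup_{P\in\CD_k}a_P\omega_P$. This expression is additive for sequences supported on disjoint sets of generations.

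\medskip\noindent
\textbf{Step 1.} \emph{(One block.)} Fix $m\in\N$. Let $M\in\N$ be a bound, uniform in $k$, for the number of cells of generation $k+m$ inside a cell of generation $k$, and put $L:=m+M$.

For $k\in\Z$, define a sequence $e^k$ as follows. For each $R\in\CD_k$, list its descendants in $\CD_{k+m}$ as $R_1,R_2,\dots$. Choose $P_i\subset R_i$ of generation $k+m+i$, and set $e^k_{P_i}:=|R_i|/|P_i|$. All other entries vanish. Thus $e^k$ is supported on disjoint cells with generations in $(k,k+L]$, and its entries are bounded by an integer $T$ that depends on $m$ but not on $k$. For any cell $R'$ of generation $k'$,
\begin{equation}\label{eq:block}
\fint_{R'}S_{R'}e^k\,dx\le\begin{cases}1,&k'\le k,\\T,&k<k'\le k+L,\\0,&k'>k+L .\end{cases}
\end{equation}

Let $x\in R\in\CD_k$, and let $R=R^0\supset\dots\supset R^m$ be the cells of generations $k,\dots,k+m$ containing $x$. If $R_i\subset R^h\setminus R^{h+1}$, then $\rho(x-x_{P_i})\lesssim|R^h|$, and so $\omega_{P_i}(x)\gtrsim|P_i|/|R^h|$. The cells $P_i\subset R$ belong to distinct generations. Hence, by (a),
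\begin{equation}\label{eq:blocklower}
\Sigma e^k(x)\ge\sum_ie^k_{P_i}\,\omega_{P_i}(x)\gtrsim\sum_{h=0}^{m-1}\frac{|R^h\setminus R^{h+1}|}{|R^h|}\ge\frac m2 .
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{(Superposition.)} For an integer $k_m\ge m$, put
\[
a^m:=\frac1T\sum_{i=0}^{T-1}e^{k_m+iL}.
\]
For a given cell, the middle case of \eqref{eq:block} occurs for at most one $i$. Thus $\|a^m\|_\CC\le2$, whereas $\Sigma a^m\gtrsim m$ everywhere by \eqref{eq:blocklower}.

Choose the $k_m$ so that the sequences $a^m$ occupy disjoint sets of generations, and let $a:=\sum_mm^{-2}a^m$. Then $\|a\|_\CC<\infty$. Since $\omega_P^{\beta q}\ge\omega_P$, Lemma \ref{lem:synthesis} gives $f\in\TL$ with
\[
(G_\ell f)^q\gtrsim\sum_{m>|\ell|}m^{-2}\,\Sigma a^m\gtrsim\sum_{m>|\ell|}m^{-1}=\infty .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{thm:ri} and Theorem \ref{thm:power}}
For a Borel function $g\ge0$ on $[0,1]^d$, let
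\[
g_*(t):=\inf\{\lambda\ge0:|\{g\le\lambda\}|\ge t\},\qquad0<t<1 .
\]
The function $g_*(x_1)$ is equimeasurable with $g$. So $N(g)=N(g_*(x_1))$ for a rearrangement invariant mean $N$, and values on null sets play no role.

\begin{proof}[Proof of Theorem \ref{thm:ri}]
Below, $g=G_\ell f(A^\ell(\cdot+z))$ corresponds to the cube $Q=A^\ell([0,1]^d+z)$.

(i) Let $0<\lambda<\|f\|_{\TL}$, and take $Q$ from Theorem \ref{thm:tails}(ii). Then $g_*(t)^q\ge(c\lambda)^qt$. As $\inf g>0$, there is $\delta>0$ with $g_*(t)^q\ge\frac12(c\lambda)^q(t+\delta)$ for all $t$. Hence $\|f\|_N\ge N(g)\gtrsim\lambda N_-$, and we let $\lambda\uparrow\|f\|_{\TL}$.

For the distribution in Proposition \ref{prop:lower}, one has $g_*(t)^q\le t+1/n$ on every cube. Thus $\|f\|_N\le N((x_1+1/n)^{1/q})$, which tends to $N_-$, while $\|f\|_{\TL}\gtrsim1$.

(ii) If $\|f\|_{\TL}=1$, then Theorem \ref{thm:tails}(i) and Chebyshev's inequality give $g_*(t)^q\lesssim\log(e/(1-t))$ on every cube. So $\|f\|_N\lesssim N_+$. For the converse, apply Proposition \ref{prop:upper} with $\ell=0$ to a small constant multiple of $(\log(e/x_1))^{1/q}$, extended by zero outside $[0,1]^d$.

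(iii) This is Proposition \ref{prop:divergence}. Every mean is infinite on the constant function $\infty$, so the final assertion of the theorem follows from (i)--(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
For the power mean of order $p$, one has $N_+<\infty$ exactly when $p<\infty$. For $-q<p<\infty$, direct integration gives $N_-=(1+p/q)^{-1/p}$, read as $e^{-1/q}$ at $p=0$. For $-\infty<p\le-q$, the integral $\int_0^1(t+\delta)^{p/q}\,dt$ tends to infinity as $\delta\downarrow0$, so $N_-=0$. Also $N_-=0$ for $p=-\infty$. Now apply Theorem \ref{thm:ri}.
\end{proof}

\begin{remark}
At $p=-q$, a weak-type substitute holds: the mean $N(g)=\inf_{0<t<1}t^{-1/q}g_*(t)$ has $N_-=1$ and $N_+<\infty$. Every quantile $N(g)=g_*(t)$, $0<t<1$, also yields an equivalent quasi-norm, with best constants of order $t^{1/q}$ and $(\log(e/(1-t)))^{1/q}$.
\end{remark}

\begin{remark}\label{rem:qinfty}
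For $q=\infty$, consider any family of means and any $\beta>0$. We have $\inf_Qg\le N_Q(g)\le\sup_Qg$, and $\varphi^{**}_{s,\beta}f$ varies by a bounded factor on cubes of level $-\lfloor s\rfloor$. Therefore
\[
\sup_{\ell\in\Z,\,Q\in\CQ_\ell}\ \sup_{s\ge-\ell}N_Q\big(b^{\alpha s}\varphi^{**}_{s,\beta}f\big)\asymp\sup_sb^{\alpha s}\|f*\varphi_s\|_{L^\infty}.
\]
By \cite[Theorem 1.1]{KVV}, the left-hand side is equivalent to $\|f\|_{\dot{\mathbf F}^\alpha_{\infty,\infty}}$ for $L^1$-averages and $\beta>1$. The same is thus true for all means and all $\beta>0$.
\end{remark}

\section{Characterizations through arbitrary means}

The lower estimate will be characterized in a setting without test cubes. Let $(N_\ell)_{\ell\in\Z}$ be any sequence of means on $\R^d$, and put
\[
\|f\|_\BN:=\sup_{\ell\in\Z}N_\ell(G_\ell f).
\]
Stability is defined as before. Theorem \ref{thm:general} corresponds to
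\begin{equation}\label{eq:local}
N_\ell(g)=\sup_{Q\in\CQ_\ell}N_Q(g).
\end{equation}
Balls with arbitrary centers, and averages against weights with tails, are covered as well.

\subsection{Hidden chains}

\begin{definition}
An \emph{$m$-chain} is a sequence of open sets $U_0\subset\dots\subset U_m$ with $|U_m|<2|U_0|<\infty$. It is \emph{hidden} if $N_\ell(\one_{Z_\ell})\le1/m$ for all $\ell\in\Z$, where $Z_\ell$ is the open set
\begin{equation}\label{eq:Z}
Z_\ell:=\bigcup_{i=1}^m\big\{x\in U_{i-1}:x+A^{\ell+m}\Omega\not\subset U_i\big\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:chains}
Let $(N_\ell)_{\ell\in\Z}$ be means on $\R^d$.
\begin{enumerate}[(i)]
\item If, for some $m$, there is no hidden $m$-chain, then $\|f\|_{\TL}\lesssim\|f\|_\BN$ on $\SP$ for every $\beta>0$.
\item If the means are stable, $\beta>1/q$, and there is a hidden $m$-chain for every $m$, then this estimate fails.
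\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:chains}(i)]
By homogeneity, it suffices to bound $\|f\|_{\TL}$ when $\|f\|_\BN\le1$. Constants in this proof may depend on $m$.

\medskip\noindent
\textbf{Step 1.} \emph{(A single scale.)} We show that $F_j(x_0)\lesssim1$ for all $j$ and $x_0$. Choose $\varepsilon>0$ with $(1+m\varepsilon)^d<2$, and $r\in\N$ with $A^{m-r}\Omega\subset\varepsilon\Omega$. The sets
\[
U_i:=x_0+(1+i\varepsilon)A^{r-j}\Omega,\qquad0\le i\le m,
\]
form an $m$-chain. By convexity of $\Omega$, we have $Z_\ell=\varnothing$ for $\ell\le-j$. The chain is not hidden, so $N_\ell(\one_{U_m})>1/m$ for some $\ell>-j$. On $U_m$, \eqref{eq:slow} gives $F_j(x_0)\lesssim F_j\le(G_\ell f)^q$. Taking $q$-th roots and applying $N_\ell$ proves the claim.

\medskip\noindent
\textbf{Step 2.} \emph{(Smoothing.)} Let $0\le\chi\in C_c^\infty(\Omega)$ have integral one, and let $\chi_j:=b^j\chi(A^j\cdot)$. By \eqref{eq:slow}, $F_j*\chi_j\asymp F_j$. Fix $Q_0\in\CQ_{\ell_0}$ and an integer $J\ge-\ell_0$, and put
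\[
\zeta(x):=\max\big\{0,\,1-\dist(A^{-\ell_0}x,A^{-\ell_0}Q_0)\big\},
\]
with the Euclidean distance. Let $h_j:=\zeta\cdot(F_j*\chi_j)$ for $-\ell_0\le j\le J$, and $h_j:=0$ otherwise. Then $T:=\sum_jh_j$ is continuous, and $|\{T>0\}|\le3^d|Q_0|$.

By Step 1 and the boundedness of $\|A^{-i}\|$ for $i\ge0$, we have $|h_j(x)-h_j(y)|\lesssim|A^j(x-y)|$. Hence, if $\ell\in\Z$ and $y\in x+A^{\ell+m}\Omega$, then
\[
\sum_{j<-\ell}|h_j(x)-h_j(y)|\lesssim\sum_{i\ge1}\|A^{m-i}\|\lesssim1 .
\]
Also $\sum_{j\ge-\ell}h_j\lesssim(G_\ell f)^q$. So there is $C_1$, independent of $f$, $Q_0$, $J$ and $\ell$, with
\begin{equation}\label{eq:increment}
T(x)\le T(y)+C_1\big(1+G_\ell f(x)^q\big),\qquad y\in x+A^{\ell+m}\Omega .
\end{equation}

\medskip\noindent
\textbf{Step 3.} \emph{(Level sets.)} Let $L:=C_1(1+m^q)$ and $t\ge0$. Consider the open sets
\[
U_i:=\{T>t+(m-i)L\},\qquad0\le i\le m,
\]
and define $Z_\ell$ by \eqref{eq:Z}. For $x\in Z_\ell$, there is $y\in x+A^{\ell+m}\Omega$ with $T(x)-T(y)>L$. By \eqref{eq:increment}, $G_\ell f\ge m\one_{Z_\ell}$, and so $N_\ell(\one_{Z_\ell})\le1/m$ for all $\ell$. As there is no hidden $m$-chain, we must have $|U_m|\ge2|U_0|$, that is,
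\[
|\{T>t+mL\}|\le\tfrac12|\{T>t\}| .
\]
It follows that $\int T\,dx\le2mL\,|\{T>0\}|\lesssim|Q_0|$. Letting $J\to\infty$ gives $\fint_{Q_0}(G_{\ell_0}f)^q\,dx\lesssim1$, and \eqref{eq:KVVlower} completes the proof.
\end{proof}

For the converse, the tails of the maximal function must be controlled at every point. The next lemma does so by dualizing a weak-type inequality, a device due to Davie and {\O}ksendal \cite{DO}.

\begin{lemma}\label{lem:dual}
For $\gamma>1$, there is $C_\gamma$ with the following property. For every finite family $\CW$ of disjoint cells, there are $c_P\in[0,1]$ such that
\[
\sum_{P\in\CW}c_P|P|\ge\frac12\sum_{P\in\CW}|P|\qquad\text{and}\qquad\sum_{P\in\CW}c_P\,\omega_P(x)^\gamma\le C_\gamma\quad\text{for all }x\in\R^d .
\]
\end{lemma}

\begin{proof}
Let $S:=\sum_{P\in\CW}|P|>0$, and let $\mathcal K$ be the compact convex set of all $c\in[0,1]^\CW$ satisfying the first inequality. For a probability measure $\nu$, put $M\nu(y):=\sup_{\ell\in\Z}b^{-\ell}\nu(y+A^\ell\Omega)$. The Vitali covering lemma gives $|\{M\nu>\lambda\}|\lesssim1/\lambda$. For $y\in P$,
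\[
\int\omega_P^\gamma\,d\nu\lesssim\sum_{i\ge0}b^{-i\gamma}\,\nu(y+A^{i-j_P}\Omega)\lesssim|P|\,M\nu(y),
\]
with constants depending on $\gamma$. So if $C_\gamma$ is large enough, the cells with $\int\omega_P^\gamma\,d\nu>C_\gamma|P|/S$ have total measure at most $S/2$. The indicator $c$ of the remaining cells lies in $\mathcal K$ and satisfies $\int\sum_Pc_P\omega_P^\gamma\,d\nu\le C_\gamma$.

Let $X\subset\R^d$ be finite. Von Neumann's minimax theorem, applied to $\mathcal K$ and the probability measures on $X$, gives one $c\in\mathcal K$ satisfying the second inequality for all $x\in X$. By compactness of $\mathcal K$, some $c\in\mathcal K$ satisfies it for all $x\in\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}(ii)]
Fix $1<\gamma<\beta q$ and $n\in\N$. Choose $r\ge c_A$ with $b^{-r(\beta q-\gamma)}\le1/n$. Let $m\ge\max\{n,n^{1/q}\}$ be large in terms of $r$, as specified below, and take a hidden $m$-chain $U_0\subset\dots\subset U_m$.

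\medskip\noindent
\textbf{Step 1.} \emph{(Construction.)} Let $1\le i\le n$. As $U_i$ is open and of finite measure, the maximal cells $P$ with $P^{[r]}\subset U_i$ partition $U_i$. Choose a finite subfamily $\CW_i$ of total measure at least $|U_0|/2$, and let $c^i$ be the sequence given by Lemma \ref{lem:dual} for $\CW_i$. For $a:=\sum_{i=1}^nc^i$, we have
\[
\sum_Pa_P|P|\ge n|U_0|/4\ge n|U_m|/8 .
\]
By \eqref{eq:packing}, the distribution $f$ from Lemma \ref{lem:synthesis} satisfies $\|f\|_{\TL}^q\gtrsim n$.

\medskip\noindent
\textbf{Step 2.} \emph{(Estimate of the means.)} Fix $\ell\in\Z$ and $x\in\R^d$. By \eqref{eq:synthesis},
\[
G_\ell f(x)^q\lesssim\sum_{i=1}^n\sigma_i,\qquad\sigma_i:=\sum_{P\in\CW_i,\ j_P\ge-\ell-v}c^i_P\,\omega_P(x)^{\beta q}\le C_\gamma .
\]
Call $i$ \emph{active} if $x\in P^{[r]}$ for some cell $P$ occurring in $\sigma_i$. If $i$ is not active, then $\sigma_i\le C_\gamma/n$ by the choice of $r$.

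If $i$ is active, with corresponding cell $P$, then $x\in U_i$. By maximality of $P$, its parent $R$ admits a point $y\in R^{[r]}\setminus U_i$. We have $\rho(x-y)\lesssim b^{r-j_P}\lesssim b^{r+\ell}$. Provided that $m-r$ exceeds a fixed constant, it follows that $x+A^{\ell+m}\Omega\not\subset U_i$.

Consequently, if two indices $i<i'$ are active, then $x\in U_{i'-1}$ and $x+A^{\ell+m}\Omega\not\subset U_{i'}$, so that $x\in Z_\ell$. Outside $Z_\ell$, at most one index is active. Hence $G_\ell f\lesssim1+n^{1/q}\one_{Z_\ell}$, and stability gives
\[
N_\ell(G_\ell f)\lesssim\kappa\,(1+n^{1/q}/m)\le2\kappa .
\]
Thus $\|f\|_\BN\lesssim\kappa$ and $\|f\|_{\TL}\gtrsim n^{1/q}$, where $n$ is arbitrary.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:measure}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Sufficiency follows from Theorem \ref{thm:tails}(i). The condition $\beta>1/q$ is necessary by Proposition \ref{prop:divergence}. For the bound on $N_Q$, apply Proposition \ref{prop:upper} to a function on $Q$, extended by zero.

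(ii) Define $N_\ell$ by \eqref{eq:local}. By Theorem \ref{thm:chains}, both (ii) and the last assertion follow once we show that \eqref{eq:halo} fails for every $m$ if and only if hidden $m$-chains exist for every $m$.

Suppose that $|H_m^m(E)|<2|E|<\infty$, and put $U_i:=H_m^i(E)$. This is an $m$-chain. Given $Q\in\CQ_\ell$, let $i_0$ be the least $i\in\{0,\dots,m-1\}$ with $N_Q(\one_{U_i})>1/m$, or $i_0=m$ if there is none. For $i>i_0$, we have $Q+A^{\ell+m}\Omega\subset U_i$, so the $i$-th set in \eqref{eq:Z} misses $Q$. Thus $Z_\ell\cap Q\subset U_{i_0-1}$, where $U_{-1}:=\varnothing$. It follows that $N_Q(\one_{Z_\ell})\le1/m$, and the chain is hidden.

Conversely, given $m$, choose $m'\ge m$ with $[-1,1]^d+A^m\Omega\subset A^{m'}\Omega$, and take a hidden $m'$-chain. Let $Q\in\CQ_\ell$ and $N_Q(\one_{U_{i-1}})>1/m$. Then $Q\cap U_{i-1}\not\subset Z_\ell$, so some $x\in Q$ satisfies $x+A^{\ell+m'}\Omega\subset U_i$. This implies $Q+A^{\ell+m}\Omega\subset U_i$. Hence $H_m(U_{i-1})\subset U_i$. Since $H_m$ is monotone, $|H_m^m(U_0)|\le|U_m|<2|U_0|$.
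\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measure}]
(i) By Theorem \ref{thm:general}(i), the upper estimate is equivalent to $\|g\|_{L^p(\mu)}\lesssim\|g\|_{\exp L^q([0,1]^d)}$. Testing this on indicators of null sets gives $d\mu=h\,dx$. Testing on $g=(\log(e+h))^{1/q}$ gives the integral condition. The converse follows from
\[
g^ph\le h\,(2\log(e+h))^{p/q}+g^pe^{g^q/2}.
\]

(ii) If $\mu$ is not singular, then $d\mu\ge\varepsilon\one_E\,dx$ for some $\varepsilon>0$ and some $E$ with $|E|\ge\varepsilon$. Theorem \ref{thm:tails}(ii) with $t=\varepsilon/2$ yields the lower estimate.

Let $\mu$ be singular and $m\in\N$. The means $N_\ell(g)=\sup_{z\in\Z^d}N(g(A^\ell(\cdot+z)))$ are stable, so it suffices to find a hidden $m$-chain. Choose a compact Lebesgue null set $K\subset[0,1]^d$ with $\mu(K)\ge1-m^{-p}$. The set $K_\ell:=A^\ell(K+\Z^d)$ is closed and null, and $N_\ell(\one_E)\le1/m$ whenever $E\cap K_\ell=\varnothing$.

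Put $U_m:=\Omega\setminus\{0\}$. As $\ell\to\infty$, the sets $\Z^d+A^{-\ell}U_m$ decrease to the empty set. So there is $L$ with $N_\ell(\one_{U_m})\le1/m$ for $\ell>L$. Given $U_i$, choose an open set $V$ with compact closure in $U_i$ and $|V|>2^{-1/m}|U_i|$. Choose $L_i$ such that $V+A^{\ell+m}\Omega\subset U_i$ for $\ell<L_i$, and set
\[
U_{i-1}:=V\setminus\bigcup_{L_i\le\ell\le L}K_\ell .
\]
This defines an $m$-chain. For $\ell\le L$, each of the sets in \eqref{eq:Z} is disjoint from $K_\ell$. For $\ell>L$, we use $Z_\ell\subset U_m$. So the chain is hidden.
\end{proof}

\subsection{The role of stability}
The last result shows that, for unstable means, the lower estimate can break down at any prescribed value of $\beta$ above $1/q$.

\begin{proposition}\label{prop:unstable}
For each $\beta_0>1/q$, there is a family of means $\BN=(N_Q)_Q$ such that $\|\cdot\|_{\TL}\lesssim\|\cdot\|_\BN$ holds if and only if $\beta\le\beta_0$.
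\end{proposition}

\begin{proof}
For $Q\in\CQ_\ell$, let
\[
N_Q(g):=\begin{cases}
\min\{\sup_Qg,\ b^{n\beta_0}\inf_Qg\},&\ell=4^n\text{ for some }n\ge1,\\
\inf_Qg,&4^n-n<\ell<4^n\text{ for some }n\ge1,\\
(\fint_Qg^q\,dx)^{1/q},&\text{otherwise}.
\end{cases}
\]

Suppose that $\beta\le\beta_0$ and $\|f\|_\BN\le1$. By \eqref{eq:KVVlower}, it suffices to bound $\fint_Q(G_\ell f)^q\,dx$ for $Q\in\CQ_\ell$ with $4^n-n<\ell\le4^n$. For such $\ell$,
\[
(G_\ell f)^q\le T+(G_{4^n-n}f)^q,\qquad T:=\sum_{-4^n\le j<n-4^n}F_j .
\]
On each cube of level $4^n$, \eqref{eq:slow} gives $\sup T\lesssim b^{n\beta q}\inf T$. The definition of the means at that level then gives $T\lesssim1$ everywhere. The average of the second term over $Q$ is bounded too, because the cubes of level $4^n-n$ meeting $Q$ have total measure $\lesssim|Q|$ and carry the $L^q$-average.

Now let $\beta>\beta_0$ and $\varepsilon>0$. Proposition \ref{prop:lower} gives $f$ with $\|f\|_{\TL}\gtrsim1$ and $\inf_QG_\ell f\le\varepsilon$ for all $\ell$ and $Q\in\CQ_\ell$. It comes from a finitely supported sequence. By \eqref{eq:synthesis}, there is thus $J\in\N$ with $G_\ell f=0$ for $\ell\le-J$, and $G_\ell f\le C_f(1+\rho)^{-\beta}$ for all $\ell$.

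Put $h:=4^n-n+J$ and $\widetilde f:=b^{\alpha h}f(A^{-h}\cdot)$. Then $\|\widetilde f\|_{\TL}=\|f\|_{\TL}$ and $G_\ell\widetilde f=(G_{\ell-h}f)(A^{-h}\cdot)$, which vanishes for $\ell\le4^n-n$. At the remaining levels, the infima are at most $\varepsilon$, and the $L^q$-averages are at most $C_f'b^{-n/q}$. For $\ell=4^{n'}$ with $n'\ge n$, we have $\ell-h\ge n'-J$, so the means are at most $C_f'b^{n'(\beta_0-\beta)}$. Hence $\|\widetilde f\|_\BN\le\varepsilon$ for large $n$, and the lower estimate fails.
\end{proof}

\end{document}
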